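\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{url}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\iMap}{\underline{\mathrm{Map}}}
\newcommand{\iAut}{\underline{\mathrm{Aut}}}
\newcommand{\colim}{\operatornamewithlimits{colim}}

\title{Quillen's Theorem B with motivic homotopy fibres}
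\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Moerdijk--Nuiten form of Quillen's Theorem B to homotopy fibres taken in the motivic model structure. Over any noetherian base of finite dimension, we give a necessary and sufficient condition for the fibres of an action to agree with the motivic homotopy fibres after two suspensions, or in any motivic homology theory. For a category with connected classifying space, the condition is just the hypothesis of Theorem B. Over a field one suspension is enough for such categories, and this is optimal.
\end{abstract}
\maketitle

\section{Introduction}

Quillen's Theorem B \cite{qui73} computes the homotopy fibre of a map of classifying spaces from a diagram in which all arrows act by weak equivalences. Moerdijk and Nuiten \cite{mn} proved a form of it for simplicial presheaves on any site and for any left Bousfield localization $\lambda$. If a category object $\C$ acts on $X$ by $\lambda$-equivalences, then the fibre $X(c)$ over an object $c$ is $\lambda$-equivalent to the homotopy fibre of $BX_\C\to B\C$. As they point out, this homotopy fibre is taken in the \emph{unlocalized} model structure. The distinction matters in motivic homotopy theory, which they name as a field of application. For a monoid $M$, for instance, their theorem describes the loop space of the Nisnevich sheaf $BM$, and not the loop space of the motivic space $BM$.

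The two kinds of homotopy fibre have been compared under extra hypotheses. Morel \cite[Chapter 6]{mor12} and Asok, Wickelgren and Williams \cite[\S2.3]{aww} work over a perfect field, and assume that the $\A^1$-components of the loop space of the base form a strongly $\A^1$-invariant sheaf. Wendt \cite[Theorem 2]{wen} assumes the same for the self-equivalences of the fibre. Asok, Hoyois and Wendt \cite[Theorem 2.2.5]{ahw} allow a general base scheme, but need the components of the base space to be $\A^1$-invariant on affine schemes. Without any hypothesis the two fibres can differ (Example \ref{ex:sharp}).

We show here that the difference disappears upon suspension. Let the base be any noetherian scheme of finite dimension, and let $\lambda$ invert every map whose double suspension is a motivic equivalence. This covers the localizations at all motivic homology theories. Our main result, Theorem \ref{thm:main}, says that the maps from the $X(c)$ to the \emph{motivic} homotopy fibres are $\lambda$-equivalences if and only if two conditions hold: $\C$ acts by $\lambda$-equivalences, and the local $\lambda$-type of $X(c)$ depends only on the $\A^1$-component of $B\C$ in which $c$ lies. Nothing is assumed about the connectivity or the automorphisms of the fibres, or about $\Omega B\C$. When $B\C$ is connected, the second condition follows from the first, so that the theorem of \cite{mn} holds with motivic homotopy fibres under its original hypotheses. If moreover the base is a field, perfect or not, then one suspension is enough, and it cannot be omitted. We do not know whether one suspension is enough in general.

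As applications we obtain a group completion theorem with values in the motivic loop space (Example \ref{ex:completion}) and a form of descent for motivic spaces (Example \ref{ex:puppe}). We also find that over a field, the motivic loop space of $BG$ does not depend on the multiplication of the group $G$ (Example \ref{ex:loops}).

The proof has two parts. The first is formal and works on any site. It gives a criterion for Theorem B with localized homotopy fibres (Theorem \ref{thm:general}), which contains the theorem of \cite{mn} and its converse. This criterion adapts that of Berrick and Dror Farjoun \cite{bf} and Wendt \cite[Theorem 1]{wen} to a pair of localizations; see also \cite{cps}. The second part is geometric: we prove that a torsor on the affine line, under an arbitrary group, agrees with its fibre after suspension. The homotopies between germs used for this are in the spirit of the localization theorem of \cite{mv} and of Levine's tubular neighbourhoods \cite{lev}, and the induction on the number of variables follows Quillen's solution of Serre's problem \cite{qui76}.

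Sections \ref{sec:fibrewise} and \ref{sec:actions} contain the formal part and Section \ref{sec:torsors} the geometric part. The main theorem is stated and proved in Section \ref{sec:main}, and Section \ref{sec:examples} is devoted to examples.

\section{Fibrewise localization of sheaves}\label{sec:fibrewise}

Fix a site, and let $\E$ be the $\infty$-topos presented by the local model structure on its simplicial presheaves. We call the objects of $\E$ \emph{sheaves}. Limits, colimits and groups are meant in $\E$, and a \emph{cover} is an effective epimorphism. The letter $Y$ denotes an object of the site.

Let $\lambda$ be a set of maps. As in \cite[\S4]{mn}, a map of sheaves over $B$ is a \emph{stable $\lambda$-equivalence} if its base change along every $A\to B$ is a $\lambda$-equivalence. We write $W_B$ for the class of these maps. The next lemma says that they define a reflective subfibration in the sense of \cite{rss}.

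\begin{lemma}\label{lem:fibrewise}
\begin{enumerate}
\item Membership of $W_B$ can be tested after base change along a cover of $B$. Membership of $W_Y$ can be tested on the arrows $Y'\to Y$ of the site.
\item For $f\colon A\to B$, the functors $f^*\colon\E_{/B}\to\E_{/A}$ and $f_!\colon\E_{/A}\to\E_{/B}$ preserve stable $\lambda$-equivalences.
\item $W_B$ is the class of maps inverted by an accessible localization $L_B$ of $\E_{/B}$, and $f^*L_B\simeq L_Af^*$.
\item If $F\to B$ is $L_B$-local, then so is the group $\iAut_B(F)$ of its self-equivalences.
\end{enumerate}
\end{lemma}

\begin{proof}
Colimits in $\E$ are universal, and $\lambda$-equivalences are closed under colimits. This gives (1), by the \v{C}ech nerve of the cover and the fact that the arrows $Y'\to Y$ generate $\E_{/Y}$ under colimits. Part (2) follows from the pasting law for pullbacks.

By (1), $W_B$ is the class of maps inverted by a colimit-preserving functor from $\E_{/B}$ to a small product of copies of $\E[\lambda^{-1}]$. Hence $L_B$ exists \cite[5.5.4.15--16]{htt}. By (2) and adjunction, $f^*$ preserves local objects as well as stable $\lambda$-equivalences. This proves (3).

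By (2), the class $W_B$ is closed under products with objects of $\E_{/B}$. So the monoid $\iMap_B(F,F)$ is local. The group of units of a monoid is a finite limit of copies of that monoid, which proves (4).
\end{proof}

We call two sheaves over $Y$ \emph{locally $\lambda$-equivalent} if their $L_Y$-localizations become equivalent over a cover of $Y$. A map $A\to B$ is a \emph{universal $\lambda$-equivalence} if it lies in $W_B$. Now let $\mu$ be a set of universal $\lambda$-equivalences, and let $P$ be the localization of $\E$ at $\mu$. The unit $\eta\colon B\to PB$ is obtained by factoring $B\to *$ in the factorization system generated by $\mu$ \cite[5.5.5.7]{htt}. It therefore lies in every class of maps that contains $\mu$ and the equivalences, and is closed under composition and under colimits in the arrow category.

\begin{lemma}\label{lem:unit}
The map $\eta\colon B\to PB$ is a universal $\lambda$-equivalence.
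\end{lemma}

\begin{proof}
Universal $\lambda$-equivalences are closed under composition by Lemma \ref{lem:fibrewise}(2). Given a diagram $A_i\to B_i$ of them, the same lemma shows that each one is stable over $\colim B_i$. Hence so is their colimit.
\end{proof}

\begin{proposition}\label{prop:criterion}
For a map $E\to B$, the following are equivalent.
\begin{enumerate}
\item The map $E\to B\times_{PB}PE$ lies in $W_B$.
\item There is a sheaf $E'$ over $PB$ with $L_BE\simeq\eta^*E'$ over $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
If (1) holds, take $E'=L_{PB}PE$. Suppose that (2) holds. The map $\eta^*E'\to E'$ is a base change of $\eta$, so the composite $u\colon E\to\eta^*E'\to E'$ lies in $W_{PB}$. Consider the maps
\[
E\longrightarrow B\times_{PB}E\xrightarrow{\ \eta^*u\ }\eta^*E'.
\]
The second map and the composite lie in $W_B$, hence so does the first. The map $B\times_{PB}E\to B\times_{PB}PE$ lies in $W_B$ by Lemma \ref{lem:unit}, and (1) follows.
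\end{proof}

\section{Actions on simplicial presheaves}\label{sec:actions}

We use the notation of \cite[\S4]{mn}. Let $\C$ be a category object in simplicial presheaves which acts on a simplicial presheaf $\pi\colon X\to\ob(\C)$. As in \cite{mn}, the map $\pi$ is always assumed to be a local fibration. The category of elements $X_\C$ of the action gives a map of classifying spaces
\[
E=BX_\C\longrightarrow B\C=B.
\]
By an object or a morphism of $\C$ over $Y$ we mean a vertex of $\ob(\C)(Y)$ or $\mathrm{mor}(\C)(Y)$. An object $c$ has a fibre $X(c)=Y\times_{\ob(\C)}X$, and a morphism $\phi\colon c\to d$ induces $\phi_*\colon X(c)\to X(d)$. The category \emph{acts by $\lambda$-equivalences} if all the $\phi_*$ are $\lambda$-equivalences (see \cite[Lemma 4.2]{mn}).

The theorem of Moerdijk and Nuiten \cite[Theorem 5.1]{mn} states that in this case every map $X(c)\to Y\times_BE$ is a $\lambda$-equivalence. Applying it to all restrictions of $c$, we get
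\begin{equation}\label{eq:fibre}
L_YX(c)\simeq c^*L_BE .
\end{equation}
With $\mu$ and $P$ as above, there is also a map to the homotopy pullback in the $\mu$-localized model structure,
\begin{equation}\label{eq:gamma}
\gamma_c\colon X(c)\longrightarrow PY\times_{PB}PE .
\end{equation}

\begin{theorem}\label{thm:general}
The maps $\gamma_c$ are $\lambda$-equivalences for all $Y$ and $c$ if and only if $\C$ acts by $\lambda$-equivalences and $L_BE$ is pulled back along $B\to PB$.
\end{theorem}

For $\mu=\emptyset$ this is the theorem of \cite{mn}, together with its converse.

\begin{proof}
A morphism $\phi\colon c\to d$ gives a path in $B$, covered by a homotopy $X(c)\times\Delta[1]\to E$. These identify $\gamma_c$ with $\gamma_d\phi_*$. So if all $\gamma_c$ are $\lambda$-equivalences, then $\C$ acts by $\lambda$-equivalences, and we may assume the latter from now on. Factor $\gamma_c$ as
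\[
X(c)\longrightarrow Y\times_BE\longrightarrow Y\times_{PB}PE\longrightarrow PY\times_{PB}PE .
\]
The first map is a $\lambda$-equivalence by \cite[Theorem 5.1]{mn}, and the last by Lemma \ref{lem:unit}. The objects $c$ cover $B$. By Lemma \ref{lem:fibrewise}(1), the middle map is therefore a $\lambda$-equivalence for all $c$ if and only if $E\to B\times_{PB}PE$ lies in $W_B$. Now apply Proposition \ref{prop:criterion}.
\end{proof}

\section{Torsors on the affine line}\label{sec:torsors}

From now on $S$ is a separated noetherian scheme of finite Krull dimension. The site is the category $\Sm_S$ of separated smooth $S$-schemes of finite type with the Nisnevich topology, and we write $\E=\E(S)$. A sheaf is \emph{motivic} if it is $\A^1$-invariant. The motivic localization is denoted by $L$. Its unit $B\to LB$ is a cover \cite[\S2, Corollary 3.22]{mv}.

\begin{definition}
Let $n\geq1$. A map of sheaves $w$ is a \emph{$\Sigma^n$-equivalence} if the simplicial suspension $\Sigma^nw_+$ is a motivic equivalence. A sheaf is \emph{$\Sigma^n$-local} if it is local for these maps. A group is $\Sigma^n$-local if its underlying sheaf is.
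\end{definition}

Thus $w$ is a $\Sigma^n$-equivalence if and only if $\Map(w,\Omega^nW)$ is an equivalence for every pointed motivic $W$. Every $\Sigma^n$-local sheaf is motivic.

\begin{lemma}\label{lem:sigma}
\begin{enumerate}
\item The $\Sigma^n$-equivalences are the maps inverted by an accessible localization of $\E$, and they are closed under products with any sheaf.
\item A colimit-preserving functor $\E(S)\to\E(S')$ that preserves motivic equivalences also preserves $\Sigma^n$-equivalences.
\item Let $C$ be the cofibre of $w\colon A\to A'$. If $\Sigma^{n-1}C$ is motivically contractible, then $w$ is a $\Sigma^n$-equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use \cite[5.5.4.16]{htt} and the formula $\iMap(A,\Omega^nW)=\Omega^n\iMap(A,W)$. In (2), the right adjoint preserves loop spaces and motivic sheaves. For (3), use the cofibre sequence $\Sigma^{n-1}C\to\Sigma^nA_+\to\Sigma^nA'_+$.
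\end{proof}

A $G$-torsor on a sheaf is the same as a map from that sheaf to $BG$. We call a torsor on $\A^n_Y$ \emph{constant} if it is pulled back from $Y$. If $G$ is motivic, then $BG\to\iMap(\A^n,BG)$ is an equivalence on loop spaces, so it is the inclusion of the component of the base point. In that case a torsor on $\A^n_Y$ is constant if and only if it is trivial locally on $Y$, and $BG$ is motivic if and only if all torsors on all $\A^1_Y$ are constant. For a torsor $T$ on $\A^1_Y$, we write $T_x$ for its restriction to a section $x\colon Y\to\A^1_Y$.

\begin{lemma}\label{lem:trivial}
Let $G$ be a $\Sigma^n$-local group and $T$ a $G$-torsor on $\A^1_Y$. If $T_x$ is trivial and $T_x\to T$ is a $\Sigma^n$-equivalence, then $T$ is trivial.
\end{lemma}

\begin{proof}
The space of equivariant maps $T\to G$ is the limit of the cosimplicial space $\Map(G^\bullet\times T,G)$, and likewise for $T_x$. By Lemma \ref{lem:sigma}(1), an equivariant map $T_x\to G$ therefore extends to $T$.
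\end{proof}

Until the end of the proof of Proposition \ref{prop:field}, the base is a field $k$. We let $q$ be a power of its characteristic exponent, so that $q=1$ in characteristic zero. We evaluate sheaves on cofiltered limits of smooth affine $k$-schemes by the usual filtered colimit. By a \emph{neighbourhood} of a closed subscheme we mean an affine \'etale map which is an isomorphism over that subscheme. For the properties of henselian pairs used below, see \cite[Tag 09XD]{stacks}.

The central computation is a twisted Birkhoff factorization. Let $Y$ be smooth and affine, let $a\in\OO(Y)$, and put
\[
Z=\{t^q=a\}\subseteq\A^1_Y,\qquad U=\A^1_Y\setminus Z .
\]
Suppose that $x\colon Y\to U$ is a section. Let $V$ be a neighbourhood of $Z$ and let $V^\circ=V\setminus Z$. For a pointed sheaf $F$, let $F(U,x)$ be the fibre of $x^*\colon F(U)\to F(Y)$.

\begin{lemma}\label{lem:birkhoff}
Let a group $G$ act by pointed maps on a pointed motivic sheaf $F$, and let $H=\Omega F$. For every $g\in G(V^\circ)$, the map
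\[
\beta_g\colon H(U,x)\times H(V)\longrightarrow H(V^\circ),\qquad (b,m)\longmapsto g(b)\cdot m
\]
is an equivalence.
\end{lemma}

\begin{proof}
It suffices to prove that $\beta_g$ is bijective on $\pi_0$, since we can then replace $F$ by $F^K$ for an arbitrary space $K$. Write $h(-)=\pi_0H(-)$. This is a presheaf of groups, on which sections of $G$ act by automorphisms. Products of schemes are taken over $Y$.

\emph{Step 1: the untwisted factorization.} Let $R$ be a $Y$-scheme which is a cofiltered limit of smooth affine $k$-schemes. Write $N_R$ for the henselization of $\A^1_R$ along $Z_R$, and put $N=N_Y$. Let $V'$ be either $N_R$ or a neighbourhood of $Z_R$. By Nisnevich descent and $\A^1$-invariance,
\[
F(U_R,x)\times_{F(V'^\circ)}F(V')\simeq F(\A^1_R,x)\simeq * .
\]
The Mayer--Vietoris fibre sequence of this pullback shows that multiplication $H(U_R,x)\times H(V')\to H(V'^\circ)$ is an equivalence. So every $u\in h(V'^\circ)$ has a unique factorization
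\[
u=u_-u_+,\qquad u_-\in h(U_R,x),\quad u_+\in h(V'),
\]
which is natural in $R$ and $V'$. For $R=\A^1_Y$, with coordinate $\nu$, the $\A^1$-invariance of $H$ gives
\begin{equation}\label{eq:homotopy}
(u|_{\nu=0})_-=(u|_{\nu=1})_- .
\end{equation}

\emph{Step 2: a nullhomotopy.} Let $b\in h(U,x)$, and let $m\in h(N)$ be the germ of $g(b)_+$. We construct $\tilde m\in h(N_{\A^1_Y})$ with $\tilde m|_{\nu=0}=1$ and $\tilde m|_{\nu=1}=m$.

Consider $\psi(t,s)=g(t)(b(s))\in h(V^\circ\times U)$. Factor it in the variable $t$, by Step 1 with $R=U$. This gives $\psi_-\in h(U\times U)$ with $\psi_-(x,s)=1$, and $\psi_+\in h(V\times U)$. Since $\psi(t,x)=1$, uniqueness gives $\psi_+(t,x)=1$. Put $e=\psi_+(t,t)\in h(V^\circ)$. Then $g(b)=\psi_-(t,t)\cdot e$, and the first factor comes from $h(U,x)$. Hence $m$ is the germ of $e_+$.

Now take $R=N_{\A^1_Y}$, and call its coordinates $z$ and $\nu$. Thus $R$ is henselian along $\{z^q=a\}$. The scheme $N_R$ has the further coordinate $t$ and is henselian along $Z_R=\{t^q=a\}$. As $Z_R$ is finite over $R$, it follows that $N_R$ is also henselian along $D=\{t^q=z^q=a\}$. On $D$ we have
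\[
\bigl(z+\nu(t-z)\bigr)^q=z^q+\nu^q(t^q-z^q)=a .
\]
Therefore the map $z+\nu(t-z)\colon N_R\to\A^1_Y$ lifts uniquely to a map $v\colon N_R\to V$. Put
\[
\chi=\psi_+(v,t)\in h(N_R^\circ).
\]
Setting $\nu=0$ or $\nu=1$ defines maps $N\to R$ and $N_N\to N_R$, and uniqueness of lifts identifies the two restrictions of $v$ with $z$ and $t$. At $\nu=0$ the element $\chi$ is $\psi_+(z,t)$. This comes from $h(U_N,x)$, so $\chi_+|_{\nu=0}=1$. At $\nu=1$ the element $\chi$ is the pullback of $e$, so $\chi_+|_{\nu=1}=m(t)$.

Finally, the section $t=z$ of $\A^1_R\to R$ maps $\{z^q=a\}$ into $Z_R$. So it lifts uniquely to a section $\delta\colon R\to N_R$. The element $\tilde m=\delta^*\chi_+\in h(R)$ has the required restrictions.

\emph{Step 3: conclusion.} Define a self-map of $h(U,x)$ by $\tau_g(b)=g(b)_-$. The element
\[
u=g^{-1}\bigl(\tau_g(b)\cdot\tilde m\bigr)\in h(N^\circ_{\A^1_Y})
\]
restricts to $g^{-1}(\tau_g(b))$ at $\nu=0$ and to $b$ at $\nu=1$. By \eqref{eq:homotopy}, we get $\tau_{g^{-1}}\tau_g(b)=b$. The same holds with $g$ and $g^{-1}$ exchanged, so $\tau_g$ is bijective. For $m'\in h(V)$, the two factors of $\beta_g(b,m')$ are $\tau_g(b)$ and $g(b)_+m'$. Hence $\beta_g$ is bijective on $\pi_0$.
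\end{proof}

The next statement plays the role of Horrocks' theorem in \cite{qui76}.

\begin{proposition}\label{prop:horrocks}
Let $G$ be a $\Sigma$-local group over $k$ and let $Y$ be smooth and affine. Let $f\in\OO(Y)[t]$ be a monic polynomial whose zero scheme $Y_1$ is \'etale over $Y$. If a $G$-torsor $T$ on $\A^1_Y$ is trivial on the complement $U$ of $Z=\{f(t^q)=0\}$, then it is constant.
\end{proposition}

\begin{proof}
The assertion is local on $Y$. We use induction on the degree of $f$, the case of degree zero being clear.

Suppose first that $f=t-a$. Locally on $Y$, one of the sections $0$ and $1$ lands in $U$; call it $x$. Over a henselian local base, the henselization of $\A^1$ along $Z$ is a henselian local scheme. So after localizing $Y$ further, we may assume that $T$ is trivial on a neighbourhood $V$ of $Z$. Then $T$ is glued from $U\times G$ and $V\times G$ by some $g\in G(V^\circ)$.

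Let $W$ be pointed and motivic, let $G$ act on $F=\iMap(G,W)$ by translation, and put $H=\Omega F$. Then $\Map(T,\Omega W)$ is the space of $u\in H(U)$ and $m\in H(V)$ together with a path $g(u)\simeq m$ in $H(V^\circ)$. Restriction to $T_x$ sends such a point to $x^*u\in H(Y)$. To find the fibre over $u_0\in H(Y)$, write $u=u_0b$ with $b\in H(U,x)$. The path then takes the form $g(b)m^{-1}\simeq g(u_0)^{-1}$. So this fibre is a fibre of $\beta_g$, and it is contractible by Lemma \ref{lem:birkhoff}. Thus $T_x\to T$ is a $\Sigma$-equivalence, and $T$ is trivial by Lemma \ref{lem:trivial}.

Suppose next that $f=(t-a)f_1$. Then $Z$ is the disjoint union of $Z'=\{t^q=a\}$ and $Z''=\{f_1(t^q)=0\}$. Glue the restriction of $T$ to $\A^1_Y\setminus Z''$ to the trivial torsor on $\A^1_Y\setminus Z'$. By the first case, the result is trivial locally on $Y$. So locally on $Y$ the torsor $T$ is trivial away from $Z''$, and it is constant by induction.

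In general, $f$ has a root over $Y_1$, so $T$ is constant over $Y_1$. It is then constant over the image $O\subseteq Y$ of $Y_1$, formed in sheaves. By Hensel's lemma, $Y$ is covered by $O$ and the open set where $f(0)$ is invertible. We may therefore assume that the zero section lands in $U$. Hensel's lemma also shows that $\A^1_Y$ is the union of its subsheaves $U$ and $\A^1_O$. Hence the right square in
\[
\xymatrix{
O\ar[r]^{0}\ar[d] & U_O\ar[r]\ar[d] & \A^1_O\ar[d]\\
Y\ar[r]^{0} & U\ar[r] & \A^1_Y
}
\]
is a pushout. The two horizontal composites are motivic equivalences, so the total cofibre of the left square is motivically contractible. By Lemma \ref{lem:sigma}(3), the map $w\colon U_O\sqcup_OY\to U$ is a $\Sigma$-equivalence.

Trivialize $T$ on $U$. Since $T$ is constant over $O$, it has a trivialization on $\A^1_O$ which agrees with the first one along the zero section. Their difference is a map $U_O\sqcup_OY\to G$. As $G$ is $\Sigma$-local, this map extends along $w$. After we correct the trivialization on $U$ by the extension, the two trivializations glue.
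\end{proof}

We will use Gabber's presentation lemma in the following form; see \cite[Theorem 3.1.1]{cthk} for infinite fields and \cite{hk} for finite fields. Let $Y$ be a smooth connected $k$-scheme of dimension $d$, let $D\subsetneq Y$ be closed, and let $y\in D$. After shrinking $Y$ around $y$, there is an \'etale map $Y\to\A^1_{Y'}$, with $Y'$ smooth of dimension $d-1$, which maps $D$ isomorphically onto a closed subscheme whose preimage is $D$.

\begin{proposition}\label{prop:field}
Let $G$ be a group over a field $k$. Then $BG$ is motivic if and only if $G$ is $\Sigma$-local.
\end{proposition}

\begin{proof}
If $BG$ is motivic, then $G=\Omega BG$ is $\Sigma$-local. Suppose conversely that $G$ is $\Sigma$-local.

We first show that every torsor $T$ on $\A^n_K$ is trivial, where $K$ is the function field of any smooth connected $k$-scheme. For $n=0$ this holds because Nisnevich covers of a field split. For $n>0$, let $t$ be the last coordinate. By induction, $T$ is trivial on $\A^{n-1}_{K(t)}$, and hence away from the zeros of a nonzero polynomial in $K[t]$. For $q$ large enough, these zeros are among those of $f(t^q)$ for some monic separable $f\in K[t]$. All these data spread out to a smooth affine scheme $Y$ with function field $K$. Proposition \ref{prop:horrocks}, applied over $\A^{n-1}_Y$, shows that $T$ is pulled back from $\A^{n-1}_K$. So $T$ is trivial by induction.

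We now show that every torsor $T$ on $\A^n_Y$ is constant, for all $n$, by induction on the dimension of the smooth connected scheme $Y$. By the first part, $T$ is trivial over the complement of a closed subset $D\subsetneq Y$. Near a point of $D$, choose $Y\to\A^1_{Y'}$ as in Gabber's lemma. By Nisnevich descent, $T$ glues with the trivial torsor on $\A^n\times(\A^1_{Y'}\setminus D)$ to a torsor on $\A^{n+1}_{Y'}$. By induction, this torsor is pulled back from $Y'$. Hence $T$ is constant near the given point.
\end{proof}

We return to a general base $S$. Here we use the localization theorem \cite[\S3, Theorem 2.21]{mv} in its pointed form \cite[Proposition 5.2]{hoy}: for a closed immersion $i$ with open complement $j$, every pointed motivic space $C$ fits into a cofibre sequence $j_\sharp j^*C\to C\to i_*i^*C$ of motivic spaces.

\begin{proposition}\label{prop:base}
Let $G$ be any group in $\E(S)$ and let $T$ be a $G$-torsor on $\A^1_S$. Then $T_0\to T$ is a $\Sigma^2$-equivalence. If $S$ is the spectrum of a field, it is a $\Sigma$-equivalence.
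\end{proposition}

\begin{proof}
Suppose first that the base is a field. By Lemma \ref{lem:sigma}(1), the $\Sigma$-localization $G\to G'$ is a map of groups. Let $T'$ be the $G'$-torsor induced by $T$. The map $T\to T'$ is the colimit of the maps $T\times G^\bullet\times G\to T\times G^\bullet\times G'$, so it is a $\Sigma$-equivalence. The same holds for $T_0\to T'_0$. By Proposition \ref{prop:field}, the torsor $T'$ is constant, so $T'_0\to T'$ is a motivic equivalence. Hence $T_0\to T$ is a $\Sigma$-equivalence.

In general, let $s$ be a point of $S$. The pullback $s^*\colon\E(S)\to\E(k(s))$ preserves colimits and finite products. A $G$-torsor on $\A^1_S$ is a $G$-object with homotopy quotient $\A^1_S$, so $s^*T$ is an $s^*G$-torsor on $\A^1_{k(s)}$, with fibre $s^*T_0$ at the origin. Let $C$ be the motivic localization of the suspension of the cofibre of $T_0\to T$. By the first part, $s^*C$ is motivically contractible for every $s$.

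It follows by induction on $\dim S$ that $C$ is contractible. Indeed, pullback to a local scheme of $S$ is given by filtered colimits, so it preserves motivic sheaves, and every Nisnevich stalk factors through one of these pullbacks. We may thus assume that $S$ is local, with closed point $i$. Then $j^*C$ is contractible by induction and $i^*C$ is motivically contractible, so the localization theorem applies. Now use Lemma \ref{lem:sigma}(3).
\end{proof}

We need this for groups in the slices of $\E(S)$, which are larger than the categories $\E(Y)$.

\begin{corollary}\label{cor:slice}
Suppose that every $\Sigma^2$-equivalence in $\E(S)$ is a $\lambda$-equivalence. Let $Y\in\Sm_S$ and let $G$ be an $L_Y$-local group in $\E(S)_{/Y}$. Then $BG\to Y$ is right orthogonal to all projections $\A^1_{Y'}\to Y'$. In particular, $BG$ is motivic for every $\Sigma^2$-local group $G$ in $\E(S)$.
\end{corollary}

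\begin{proof}
The projections are universal $\lambda$-equivalences, so $G$ is $\A^1$-invariant over $Y$. As before, it remains to show that a torsor $T$ on $\A^1_{Y'}$, for $Y'$ over $Y$, is trivial locally on $Y'$. Locality of $G$ is stable under base change. So we may assume that $Y'=Y$ and that $T_0$ is trivial.

The restriction $r\colon\E(S)_{/Y}\to\E(Y)$ preserves limits and covers, hence groups and torsors. Its left adjoint $\ell$ sends a smooth $Y$-scheme to itself. For any map $Y''\to Y$ in $\Sm_S$, the functor
\[
\E(Y)\longrightarrow\E(S),\qquad A\longmapsto\ell(A)\times_YY''
\]
preserves colimits and motivic equivalences. By Lemma \ref{lem:sigma}(2), $\ell$ therefore sends $\Sigma^2$-equivalences into $W_Y$. So $rG$ is $\Sigma^2$-local. By Proposition \ref{prop:base} and Lemma \ref{lem:trivial}, both applied over the base $Y$, the torsor $rT$ has a section over $\A^1_Y$. This is also a section of $T$.

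For the last assertion, take $Y=S$ and let $\lambda$ generate the $\Sigma^2$-equivalences.
\end{proof}

\section{The main theorem}\label{sec:main}

Let $\C$ be a category object in simplicial presheaves on $\Sm_S$, acting on a local fibration $X\to\ob(\C)$. We take $\mu$ to be the set of projections $\A^1_Y\to Y$, so that $P=L$. For an object $c$ of $\C$ over $Y$, the map \eqref{eq:gamma} becomes
\[
\gamma_c\colon X(c)\longrightarrow LY\times_{LB\C}LBX_\C .
\]
Its target is the homotopy pullback of $Y\to B\C\leftarrow BX_\C$ in the motivic model structure. We write $\pi_0^{\A^1}(B)$ for the sheaf $\pi_0(LB)$.

\begin{theorem}\label{thm:main}
Let $S$ be a separated noetherian scheme of finite Krull dimension, and let $\lambda$ be a set of maps of simplicial presheaves on $\Sm_S$.

\smallskip
\noindent\textup{(a)} Suppose that every $\Sigma^2$-equivalence is a $\lambda$-equivalence. Then all the maps $\gamma_c$ are $\lambda$-equivalences if and only if the following two conditions hold:
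\begin{itemize}
\item[(i)] $\C$ acts on $X$ by $\lambda$-equivalences;
\item[(ii)] if two objects $c$ and $d$ over $Y$ have the same image in $\pi_0^{\A^1}(B\C)(Y)$, then $X(c)$ and $X(d)$ are locally $\lambda$-equivalent.
\end{itemize}

\noindent\textup{(b)} Suppose that $S$ is the spectrum of a field and that every $\Sigma$-equivalence is a $\lambda$-equivalence. If \textup{(i)} holds, and there is a sheaf $F$ such that every $X(c)$ is locally $\lambda$-equivalent to $Y\times F$, then all the maps $\gamma_c$ are $\lambda$-equivalences.
\end{theorem}

\begin{remark}
Let $h$ be a motivic $S^1$-spectrum or $\mathbb{P}^1$-spectrum. Both hypotheses on $\lambda$ are satisfied by the localization at the \emph{$h$-equivalences}, the maps $w$ for which $h\wedge w_+$ is an equivalence.
\end{remark}

Often the conditions on the fibres follow from (i), and only the hypothesis of \cite{mn} remains.

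\begin{corollary}\label{cor:main}
Let $\C$ act on $X$ by $\lambda$-equivalences. Then all the maps $\gamma_c$ are $\lambda$-equivalences in each of the following cases.
\begin{enumerate}
\item Every $\Sigma^2$-equivalence is a $\lambda$-equivalence, and the sheaf $\pi_0(B\C)$ is $\A^1$-invariant, for instance because $B\C$ is connected.
\item The base is a field, every $\Sigma$-equivalence is a $\lambda$-equivalence, and $B\C$ is connected.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:fibre}, objects with the same image in $\pi_0(B\C)$ have locally $\lambda$-equivalent fibres. In case (1), the map $B\C\to\pi_0(B\C)$ factors through $LB\C$. So $\pi_0(B\C)\to\pi_0^{\A^1}(B\C)$ is injective, and (ii) holds. In case (2), there is an object $c_0$ over the base field, since Nisnevich covers of a field split. Take $F=X(c_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
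Write $B=B\C$ and $E=BX_\C$. In both parts, motivic equivalences are $\lambda$-equivalences. So $\mu$ consists of universal $\lambda$-equivalences, and Theorem \ref{thm:general} applies.

Suppose that all $\gamma_c$ are $\lambda$-equivalences. Then (i) holds and $L_BE$ is pulled back from $LB$. Objects $c$ and $d$ as in (ii) define maps $Y\to LB$ which are locally homotopic. So (ii) follows from \eqref{eq:fibre}.

Suppose conversely that (i) and (ii) hold. Classify $L_BE\to B$ by a map from $B$ to an object classifier \cite[6.1.6.8]{htt}, and let $\kappa\colon B\to\V$ be the cover onto its image. By Theorem \ref{thm:general}, it suffices to extend $\kappa$ along $B\to LB$.

By \eqref{eq:fibre} and (ii), two local sections of $\pi_0(B)$ with the same image in $\pi_0(LB)$ have the same image in $\pi_0(\V)$. Since $\pi_0(B)\to\pi_0(LB)$ is an epimorphism, we obtain a commutative square
\[
\xymatrix{
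B\ar[r]^{\kappa}\ar[d] & \V\ar[d]\\
LB\ar[r]\ar@{..>}[ru] & \pi_0(\V).
}
\]
The left map lies in the left class of the factorization system generated by $\mu$. To find a diagonal, it is therefore enough to show that $\V\to\pi_0(\V)$ is right orthogonal to the projections. This means that for every $Y\to\pi_0(\V)$, the space of lifts to $\V$ over $Y$ is equivalent to the space of lifts over $\A^1_Y$.

Both spaces are sheaves in $Y$, so we may assume that $Y\to\pi_0(\V)$ comes from a map $b\colon Y\to B$. Then
\[
Y\times_{\pi_0(\V)}\V\simeq BG,\qquad G=\iAut_Y(b^*L_BE),
\]
as sheaves over $Y$. The group $G$ is $L_Y$-local by Lemma \ref{lem:fibrewise}. So Corollary \ref{cor:slice} gives the required orthogonality, which proves (a).

For (b), replace $F$ by its localization at the stable $\lambda$-equivalences over the terminal sheaf. By \eqref{eq:fibre}, the map $L_BE\to B$ is locally trivial with fibre $F$, so it is classified by a map $B\to B\iAut(F)$. The $\Sigma$-equivalences are closed under products, so they are stable $\lambda$-equivalences over the terminal sheaf. Hence $\iAut(F)$ is $\Sigma$-local by Lemma \ref{lem:fibrewise}(4). By Proposition \ref{prop:field}, the sheaf $B\iAut(F)$ is motivic. The classifying map thus extends to $LB$, and Theorem \ref{thm:general} finishes the proof.
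\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Sharpness]\label{ex:sharp}
Condition (ii) is not automatic. Over a field $k$, let $\C$ be the discrete category on $\A^1$, acting on $X=\Gm\subseteq\A^1$. Condition (i) holds trivially, but $\gamma_0$ is the map $\emptyset\to\Gm$.

Nor can the suspension be omitted, even for a group acting on itself. We use a well-known example (cf.\ \cite{so}). For $Y$ smooth and connected over $k$, let $G(Y)$ be the free abelian group on the set $\OO(Y)^\times$. This defines an $\A^1$-invariant Nisnevich sheaf, namely a subsheaf of $Y\mapsto\mathbb{Z}[k(Y)^\times]$. The basis element $[t(t-1)]$ is not a sum of sections over $\A^1\setminus\{0\}$ and $\A^1\setminus\{1\}$. It therefore defines a nonconstant torsor on $\A^1$, and $BG$ is not motivic. Since $LBG$ is connected, the map $\gamma\colon G\to\Omega LBG$ is not a motivic equivalence.

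Over a general base, a suspension is needed even for connected groups. Suppose that $LG\simeq\Omega LBG$ for all connected groups $G$. By induction on $n$, the functor $L$ would then preserve $n$-connected pointed sheaves. This would give Morel's stable connectivity property, which fails over the base schemes of \cite{ayo}.
\end{example}

\begin{example}[Loop spaces]\label{ex:loops}
Let $B$ be a pointed connected sheaf, and model $\Omega B$ by a presheaf of simplicial groups $G$. Corollary \ref{cor:main}, applied to the action of $G$ on itself, shows that
\[
\Omega B\longrightarrow\Omega LB
\]
is a $\Sigma^2$-equivalence over any base. For instance, $L\mathbb{P}^1\simeq L\Sigma\Gm$, and $\Omega\Sigma\Gm$ is the free group on the pointed sheaf $\Gm$. So over $\mathbb{Z}$, this free group has the same motivic double suspension as the motivic loop space of $\mathbb{P}^1$.

Over a field, $G\to\Omega LBG$ is a $\Sigma$-equivalence with $\Sigma$-local target. Hence $\Omega LBG$ is the $\Sigma$-localization of the underlying sheaf of $G$. In particular, as a sheaf it does not depend on the multiplication of $G$.
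\end{example}

\begin{example}[Group completion]\label{ex:completion}
Let $M$ be a presheaf of simplicial monoids on $\Sm_S$, which we may take to be levelwise Kan. Let $M_\infty$ be the colimit of a sequence of right multiplications by global sections of $M$. Then $M$ acts on $M_\infty$ from the left, and $B(M_\infty)_M$ is contractible, as in \cite[\S6]{mn}. Let $h$ be a motivic spectrum, and suppose that every vertex of $M(Y)$ acts on $Y\times M_\infty$ by an $h$-equivalence. Since $BM$ is connected, Corollary \ref{cor:main} shows that
\[
M_\infty\longrightarrow\Omega LBM
\]
is an $h$-equivalence. Thus $M_\infty$ computes the $h$-homology of the motivic loop space of $BM$, over any base and with no condition of strong $\A^1$-invariance.
\end{example}

\begin{example}[Descent for motivic spaces]\label{ex:puppe}
Motivic spaces do not form an $\infty$-topos, so Puppe's theorem is not available for them. Nevertheless, let $E_i\to B_i$ be a cartesian transformation between diagrams of motivic spaces, indexed by a small category. Suppose that the colimit of the sheaves $\pi_0(B_i)$ is $\A^1$-invariant. This holds, for example, if all the $B_i$ are connected.

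Represent the maps $E_i\to B_i$ by fibrations. The category of elements of the diagram $(B_i)$ then acts on $\coprod_iE_i$ by local weak equivalences, and the two classifying spaces are the colimits of the diagrams in sheaves \cite[\S6]{mn}. By Corollary \ref{cor:main} and Lemma \ref{lem:fibrewise}(1), each map
\[
E_i\longrightarrow B_i\times_{L\colim_jB_j}L\colim_jE_j
\]
is a $\Sigma^2$-equivalence. If the base is a field, and the indexing category and all the $B_i$ are connected, it is a $\Sigma$-equivalence.
\end{example}

\end{document}
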